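\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\d}{\,\textnormal{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\lk}{L}
\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{A sharp adaptive procedure for decompounding:\\ minimax risk from microscopic to macroscopic sampling}
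\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the jump density of a compound Poisson process from $n$ increments of length $\Delta$. Duval and Kappus gave an adaptive estimator for $\Delta\le\frac14\log(n\Delta)$, with a logarithmic loss. They asked whether its rate is optimal when $\Delta\to\infty$, and what happens for larger $\Delta$. We answer both questions. First, we prove an oracle inequality with no logarithmic loss and with leading constant tending to one, on a larger range of $\Delta$. Then we determine the minimax $\lk^2$-risk over Sobolev balls with a bounded second moment. It depends on a number $\rho\in(0,1)$ attached to the class. Up to $\Delta\approx\log n/(2+2\rho(2\beta+1))$, where $\beta$ is the smoothness, it is Pinsker's risk for the sample size $n\Delta^2/(e^{2\Delta}-e^{\Delta})$. Next, up to $\Delta\approx\log n/(2+2\rho)$, it equals $e^{2(1+\rho)\Delta}/n$ up to powers of $\Delta$. Beyond that point uniformly consistent estimation is impossible. In the first two regimes a single data-driven estimator attains the minimax risk, including the constant.
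\end{abstract}

\section{Introduction}

\subsection{Motivation}

Decompounding is the problem of recovering the jump density $f$ of a compound Poisson process from $n$ increments of length $\Delta$. It is well understood at the level of rates when $\Delta$ is fixed or tends to zero; see Buchmann and Gr\"ubel \cite{BG}, van Es et al.\ \cite{EGS}, Duval \cite{D13} and Comte et al.\ \cite{CDG}. The most general adaptive result we know of is due to Coca \cite{Coca}. His estimator attains the minimax rate in both of these regimes, without logarithmic loss, for all $\lk^p$-losses, with unknown intensity and under weak tail conditions.

Much less is known in the macroscopic regime $\Delta\to\infty$. Duval \cite{D14} showed that consistent estimation fails when $\Delta$ grows polynomially. On the positive side, Duval and Kappus \cite[Theorems 3.1 and 3.2]{DK} studied a spectral estimator under the condition $\Delta\le\frac14\log(n\Delta)$. On a Sobolev ball of smoothness $\beta$ they obtained the rate
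\begin{equation}\label{eq:DKrate}
\big(n\Delta e^{-4\Delta}\big)^{-2\beta/(2\beta+1)},
\end{equation}
and their adaptive version loses a logarithm and needs four moments. The same restriction on $\Delta$ appears in later work \cite[Theorem 10]{Gar}. Three questions are raised in \cite{DK}. Is the deterioration of the rate as $\Delta\to\infty$ unavoidable? Can the constant $1/4$ be improved? What happens between logarithmic and polynomial growth of $\Delta$? To our knowledge they have remained open.

This paper answers them. Theorem \ref{thm:oracle} improves the oracle inequality of \cite{DK}: it has no logarithmic loss, a leading constant close to one, a smaller variance term and a larger range of $\Delta$, and it needs only one moment. Theorem \ref{thm:minimax} gives matching lower bounds. A deterioration is indeed unavoidable, but \eqref{eq:DKrate} is not the optimal rate. The threshold for consistency is $\Delta\approx\log n/(2+2\rho)$, where $-\rho$ is the lowest value that the real part of a characteristic function can reach in the class. So $1/4$ can be improved on each of our classes, but no larger constant works for all of them. The exact minimax constant appears to be new even for fixed $\Delta$. Proposition \ref{prop:bounded} shows that for bounded jumps the threshold is much higher.

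Several of our tools are classical. The logarithm of the empirical characteristic function is used as in \cite{EGS,DK}. That a known intensity reduces the variance is pointed out by Trabs \cite{Trabs}. Blockwise Stein shrinkage on weakly geometric blocks is taken from Cavalier and Tsybakov \cite{CT}; for direct density estimation in the Fourier domain see Rigollet \cite{Rig} and Efromovich \cite{Efr}. The constant in the first regime is Pinsker's \cite{Pin,EP}, and its lower bound uses localized priors, in the spirit of \cite{GN}, and the van Trees inequality \cite{GL}. Our contribution is to control the non-linear inversion up to the critical value of $\Delta$, and to prove lower bounds that capture the dependence on $\Delta$. We do not treat the other example of \cite{DK}, deconvolution, where penalization already gives oracle inequalities \cite{CRT}.

The rest of this section fixes the setting and explains the procedure. Section \ref{sec:adapt} contains the estimator and its oracle inequality, and Section \ref{sec:minimax} the minimax results. Section \ref{sec:concl} lists what remains open. All proofs are in Section \ref{sec:proofs}.

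\subsection{Methodology}

\paragraph{Notations.} We write $\F g(u)=\int e^{iux}g(x)\d x$, $\|g\|^2=\int|g|^2$ and
\[
\|g\|_\beta^2=\int(1+|u|)^{2\beta}|\F g(u)|^2\d u .
\]
The function $f_m$ is defined by $\F f_m=\one_{[-m,m]}\F f$. The Lebesgue measure of $B$ is $|B|$. The letters $c,C$ denote positive constants that may change from line to line.

\paragraph{Statistical setting.} Let $Z_t=\sum_{j=1}^{\Lambda_t}X_j$, where the $X_j$ are i.i.d.\ with density $f\in\lk^2(\R)$ and $\Lambda$ is an independent Poisson process. As in \cite{DK}, its intensity is known and equal to $1$. We observe $Y_j=Z_{j\Delta}-Z_{(j-1)\Delta}$, $j=1,\dots,n$, where $\Delta=\Delta_n>0$. With $\phi=\F f$, the characteristic function of $Y_1$ is $\phi_\Delta=e^{\Delta(\phi-1)}$. Set
\[
q=1-e^{-\Delta},\qquad T=nq,\qquad N=\frac{n\Delta^2e^{-2\Delta}}{q}=\frac{T\Delta^2}{(e^\Delta-1)^2}.
\]
Thus $T$ is the expected number of non-zero increments: $T\sim n\Delta$ if $\Delta\to0$, and $T\sim n$ if $\Delta\to\infty$. We shall often use
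\begin{equation}\label{eq:elem}
q\le\Delta\le(1+\Delta)q,\qquad Te^{-2\Delta}\le N\le T .
\end{equation}
Finally, let $\rho(f)=\sup_u(-\Re\phi(u))$. It lies in $[0,1)$ by the Riemann--Lebesgue lemma, and $\inf_u|\phi_\Delta(u)|=e^{-(1+\rho(f))\Delta}$.

\paragraph{Heuristic of the procedure.} After linearization, the spectral estimator of $\phi(u)$ defined below has variance at most
\begin{equation}\label{eq:v}
v(u)=v_f(u)=\frac{q}{n\Delta^2|\phi_\Delta(u)|^2}=\frac{e^{-2\Delta\Re\phi(u)}}{N}.
\end{equation}
Where $\phi$ is small, $v\approx1/N$, which is known. Where $v$ differs from $1/N$, the signal is far above the noise and should be kept anyway. So we can shrink as if the noise level were $1/N$ everywhere, without estimating $v$. Comparing signal and noise on blocks of frequencies, and not at single frequencies, avoids the logarithm. Formula \eqref{eq:v} also suggests two competing sources of error: the many high frequencies, each of variance $1/N$, and the few frequencies where $\Re\phi\approx-\rho(f)$, each of variance $e^{2\rho(f)\Delta}/N$.

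\section{Adaptive estimation}\label{sec:adapt}

\subsection{The estimator}

The law of $Y_1$ has the known atom $e^{-\Delta}$ at $0$, so we estimate $\phi_\Delta$ by
\[
\hat\phi_\Delta(u)=e^{-\Delta}+\frac1n\sum_{j=1}^ne^{iuY_j}\one_{Y_j\neq0}.
\]
On the largest interval around $0$ where $\hat\phi_\Delta$ does not vanish, let $\Log\hat\phi_\Delta$ be its continuous logarithm that is real at $0$. Put
\[
\hat\phi(u)=1+\Delta^{-1}\Log\hat\phi_\Delta(u)
\]
if this is defined and has modulus at most $2$, and $\hat\phi(u)=0$ otherwise.

Fix $\eta\in(0,1/10]$ and let $m_j=(1+\eta)^j$. The blocks are $B_0=[-1,1]$ and $B_j=\{u:m_{j-1}<|u|\le m_j\}$, up to the first index $j_{\max}$ with $m_{j_{\max}}\ge T$. Define
\begin{equation}\label{eq:est}
\hat f_\eta(x)=\frac1{2\pi}\sum_{j=0}^{j_{\max}}\hat w_j\int_{B_j}e^{-iux}\hat\phi(u)\d u,
\qquad
\hat w_j=\Big(1-\frac{(1+\eta)|B_j|}{N\int_{B_j}|\hat\phi|^2}\Big)_+ .
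\end{equation}

\subsection{Risk bound}

For a filter $w:\R\to[0,1]$ let
\[
\Risk(w)=\frac1{2\pi}\int\big((1-w)^2|\phi|^2+w^2v\big).
\]
Let $\mathcal W$ consist of the filters that are constant on each block and vanish outside the blocks, together with the cutoffs $\one_{[-m,m]}$, $0\le m\le T$.

\begin{theorem}\label{thm:oracle}
Let $\eps\in(0,1/2)$ and $K>0$. There are constants $C$ and $T_0$, depending only on $\eps$ and $K$, with the following property. Assume that $\|f\|\le K$, $\E|X_1|\le K$, $T\ge T_0$ and
\begin{equation}\label{eq:range}
(1+\rho(f))\Delta\le(\tfrac12-\eps)\log T .
\end{equation}
Then, for $1/\log T\le\eta\le1/10$,
\[
\E\|\hat f_\eta-f\|^2\le(1+C\eta)\inf_{w\in\mathcal W}\Risk(w)+C\,\frac{\eta^{-6}+\Delta^2}{N}.
\]
In particular,
\[
\E\|\hat f_\eta-f\|^2\le(1+C\eta)\inf_{0\le m\le T}\Big\{\|f-f_m\|^2+\frac{1-e^{-\Delta}}{2\pi n\Delta^2}\int_{-m}^m\frac{\d u}{|\phi_\Delta(u)|^2}\Big\}+C\,\frac{\eta^{-6}+\Delta^2}{N}.
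\]
\end{theorem}

Compare with \cite[Theorem 3.2]{DK}. The term $m\log(n\Delta)/(n\Delta)$ has disappeared, and the variance term gains the factor $q/\Delta$, which is about $1/\Delta$ for large $\Delta$. The leading constant in \cite{DK} depends on a threshold parameter that has to grow like $e^{2\Delta}/\Delta$; here it does not depend on $\Delta$. Since $\rho(f)<1$, condition \eqref{eq:range} eventually holds for any fixed $f$ when $\Delta\le\frac14\log(n\Delta)$ and $n\Delta\to\infty$. If $\Re\phi\ge0$, it allows $\Delta$ to be almost twice as large.

\section{Minimax risk}\label{sec:minimax}

\subsection{Statistical setting}

Fix $\beta,M>0$. Let $L_0$ be the infimum of $\|f\|_\beta^2$ over the densities with $\int x^2f\le M$, and fix $L>L_0$. We consider
\[
\C=\Big\{f\text{ density}:\ \|f\|_\beta^2\le L,\ \int x^2f(x)\d x\le M\Big\},
\qquad
R_n=\inf_{\hat f}\sup_{f\in\C}\E\|\hat f-f\|^2,
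\]
where the infimum is over all estimators. Define
\[
\rho=\sup_{f\in\C}\rho(f),\qquad\delta_1=\frac1{2+2\rho(2\beta+1)},\qquad\delta_2=\frac1{2+2\rho}.
\]
The two sources of error described above correspond to
\[
A_n=\Big(\frac{(2\beta+1)(L-L_0)}{2\pi}\Big)^{\frac1{2\beta+1}}\Big(\frac{\beta}{\pi(\beta+1)N}\Big)^{\frac{2\beta}{2\beta+1}},
\qquad
V_n=\sup_{f\in\C}\frac1{2\pi}\int_{-\Delta}^{\Delta}v_f(u)\d u .
\]

\begin{lemma}\label{lem:rho}
We have $0<\rho<1$, so that $1/4<\delta_2<1/2$. For fixed $\beta$ and $L$, $\rho\to1$ as $M\to\infty$. There are $c,C,\Delta_0$, depending only on $\C$, such that $V_n\le Ce^{2\rho\Delta}/N$ for all $\Delta$, and $V_n\ge c\,e^{2\rho\Delta}/(N\sqrt\Delta)$ for $\Delta\ge\Delta_0$.
\end{lemma}

\subsection{Upper and lower bounds, and discussion on the rate}

Let $\hat f_*$ be the estimator \eqref{eq:est} with $\eta=1/\log T$. It uses none of $\beta$, $L$, $M$, $\rho$.

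\begin{theorem}\label{thm:minimax}
Assume that $T\to\infty$.
\begin{enumerate}
\item[(i)] If $\limsup\Delta/\log T<\delta_2$, then
\[
(1-o(1))\max(A_n,V_n)\le R_n\le\sup_{f\in\C}\E\|\hat f_*-f\|^2\le(1+o(1))(A_n+V_n).
\]
\item[(ii)] If $\liminf\Delta/\log T>\delta_2$, then $\liminf R_n>0$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion on the rates.} By Lemma \ref{lem:rho}, $V_n=o(A_n)$ for bounded $\Delta$. For large $\Delta$, the ratio $V_n/A_n$ equals $e^{2\rho\Delta}(Te^{-2\Delta})^{-1/(2\beta+1)}$ up to powers of $\Delta$. So the dominant term changes at $\Delta/\log T=\delta_1$, and we obtain the following regimes.

\begin{itemize}
\item \textbf{Microscopic and mesoscopic regimes} ($\Delta$ bounded). Here $R_n\sim A_n$. The problem is exactly as hard, to first order, as direct density estimation from $N=n\Delta^2/(e^{2\Delta}-e^\Delta)$ observations.

\item \textbf{Slow macroscopic regime} ($\Delta\to\infty$, $\limsup\Delta/\log n<\delta_1$). Again
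\[
R_n\sim A_n\asymp(n\Delta^2e^{-2\Delta})^{-2\beta/(2\beta+1)}.
\]
The factor $e^{-4\Delta}$ in \eqref{eq:DKrate} is replaced by $\Delta e^{-2\Delta}$, and this cannot be improved.

\item \textbf{Intermediate macroscopic regime} ($\Delta/\log n\to\delta\in(\delta_1,\delta_2)$). Now $R_n\sim V_n$, and
\[
c\,\frac{e^{2(1+\rho)\Delta}}{n\Delta^{5/2}}\le R_n\le C\,\frac{e^{2(1+\rho)\Delta}}{n\Delta^2}.
\]
The risk comes from a bounded set of frequencies, and the smoothness enters the exponent only through $\rho$.

\item \textbf{Fast macroscopic regime} ($\liminf\Delta/\log n>\delta_2$). No estimator is uniformly consistent on $\C$.
\end{itemize}

In the first three cases $\sup_\C\E\|\hat f_*-f\|^2\sim R_n$. If $\Delta/\log n\to\delta\in(0,\delta_2)$, then $R_n=n^{-r(\delta)+o(1)}$ with
\[
r(\delta)=\min\Big\{\frac{2\beta(1-2\delta)}{2\beta+1},\ 1-2(1+\rho)\delta\Big\}.
\]
This is strictly larger than the exponent $2\beta(1-4\delta)/(2\beta+1)$ of \cite{DK} for every $\delta\in(0,1/4]$. On the other hand $\delta_2\to1/4$ as $M\to\infty$. Hence, on a Sobolev ball with finite but not uniformly bounded variance, uniform consistency fails as soon as $\liminf\Delta/\log n>1/4$.

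\subsection{Bounded jumps}

Part (ii) uses band-limited perturbations, which are not available when the jumps are bounded. The threshold is then different.

\begin{proposition}\label{prop:bounded}
Let $\C_H$ be the set of densities supported in $[-H,H]$ with $\|f\|_\beta^2\le L$, and assume that the inequality is strict for one of them. Let $\Delta\ge1$. The minimax $\lk^2$-risk over $\C_H$ tends to $0$ if and only if $\log\Delta=o(\log n)$.
\end{proposition}

The ``only if'' part is a version for $\C_H$ of the impossibility result of Duval \cite{D14}. The ``if'' part shows that polynomial growth is the exact boundary for this class.

\section{Concluding remarks}\label{sec:concl}

\paragraph{Comments on the adaptive procedure.} The weights \eqref{eq:est} are explicit and depend on the single parameter $\eta$. A fixed $\eta$ gives an oracle inequality without logarithm, and $\eta=1/\log T$ gives the sharp constant. We have not studied the numerical behaviour of the estimator, and we have assumed the intensity to be known.

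\paragraph{Decompounding setting.} Two critical windows remain. When $\Delta/\log n\to\delta_1$ we determine $R_n$ only within a factor $2$, and the case $\Delta/\log n\to\delta_2$ is not covered. In the intermediate regime the equivalent $V_n$ is given by a variational formula, which Lemma \ref{lem:rho} evaluates up to a factor of order $\sqrt\Delta$.

\section{Proofs}\label{sec:proofs}

For an integrable $g\ge0$ put
\[
p[g]=e^{-\Delta}\sum_{k\ge1}\frac{\Delta^k}{k!}g^{*k},\qquad\text{so that}\qquad\F p[g]=e^{-\Delta}(e^{\Delta\F g}-1).
\]
The map $g\mapsto p[g]$ is non-decreasing. The law of $Y_1$ is $e^{-\Delta}\delta_0+p[f](x)\d x$, and
\begin{equation}\label{eq:p}
\int p[f]=q,\qquad\|p[f]\|\le q\|f\|,\qquad\|p[f]\|_\infty\le q\|f\|_\infty,\qquad\int|x|\,p[f]\le\Delta\E|X_1| .
\end{equation}

\subsection{Proof of Theorem \ref{thm:oracle}}

Constants depend only on $\eps$ and $K$, and $T$ is large. Set
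\[
\tau=T^{-\eps/2},\qquad\zeta=\hat\phi_\Delta-\phi_\Delta,\qquad\xi=\frac{\zeta}{\Delta\phi_\Delta},\qquad\xi_0=\frac{e^\Delta\zeta}{\Delta}.
\]
Since $\eta\ge1/\log T$, the ratio $\tau/\eta^2$ is as small as we wish. The variable $\zeta(u)$ is centred, and
\begin{equation}\label{eq:mom}
n\E|\zeta(u)|^2=q-|\F p[f](u)|^2\le q,\qquad\E|\zeta(u)|^4\le C(q/n)^2 ,
\end{equation}
the last bound because $T\ge1$. In particular $\E|\xi|^2\le v$ and $\E|\xi_0|^4\le C/N^2$. By \eqref{eq:range}, both $|\phi_\Delta|$ and $e^{-\Delta}$ are at least $T^{-1/2+\eps}$.

\subsubsection{Preliminaries}

\begin{lemma}\label{lem:lin}
The event $\Omega=\{\sup_{|u|\le2T}|\zeta(u)|\le qT^{-1/2+\eps/2}\}$ satisfies $\PP(\Omega^c)\le CT^{-2}$. On $\Omega$, for $|u|\le2T$,
\begin{equation}\label{eq:lin}
|\hat\phi-\phi|\le(1+\tau)|\xi|,\qquad|\hat\phi-\phi-\xi_0|\le\tau|\xi_0|+2\tau|\phi| .
\end{equation}
Moreover, for all $u$ and for every set $B$ with $2\pi K^2\Delta^2\le|B|<\infty$,
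\begin{equation}\label{eq:vN}
|\sqrt{v(u)}-N^{-1/2}|\le\tau|\phi(u)|,\qquad\frac{|B|}N\le e^2\int_Bv .
\end{equation}
\end{lemma}

\begin{proof}
The function $\zeta$ is Lipschitz with constant $n^{-1}\sum_j|Y_j|+\E|Y_1|$, whose mean is at most $2K\Delta\le CqT$. By Markov's inequality this constant is at most $qT^3$ outside an event of probability $CT^{-2}$. For fixed $u$, $n\zeta(u)$ is a sum of independent centred variables bounded by $2$, of total variance at most $T$. Bernstein's inequality gives $\PP(|n\zeta(u)|>T^{1/2+\eps/2}/2)\le4e^{-cT^\eps}$. A union bound over a grid of mesh $T^{-4}$ proves the first claim.

On $\Omega$, $z=\zeta/\phi_\Delta$ satisfies $|z|\le q\tau\le1/2$. Then $\Delta(\phi-1)+\log(1+z)$, with the principal branch, is a continuous logarithm of $\hat\phi_\Delta$ that is real at $0$. Hence it equals $\Log\hat\phi_\Delta$. As $|\log(1+z)-z|\le|z|^2$ and $|\xi|\le\tau$, no truncation occurs in the definition of $\hat\phi$, and $|\hat\phi-\phi-\xi|\le\tau|\xi|$. Next, $\xi=\xi_0e^{-\Delta\phi}$ and $|e^a-1|\le|a|\max(1,|e^a|)$ for complex $a$. Therefore
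\[
|\xi-\xi_0|\le\Delta|\phi|\max(|\xi_0|,|\xi|)\le|\phi|\,|\zeta|\,T^{1/2-\eps}\le\tau|\phi| ,
\]
and \eqref{eq:lin} follows. In the same way, $|\sqrt v-N^{-1/2}|\le|\phi|\sqrt{q/n}\,T^{1/2-\eps}\le\tau|\phi|$. Finally, by the Jensen and Cauchy--Schwarz inequalities,
\[
\frac N{|B|}\int_Bv\ge\exp\Big(-\frac{2\Delta}{|B|}\int_B\Re\phi\Big)\ge\exp\Big(-\frac{2\Delta\sqrt{2\pi}K}{\sqrt{|B|}}\Big)\ge e^{-2}.\qedhere
\]
\end{proof}

For a block $B$ we view $\lk^2(B)$ as a real Hilbert space, with $\langle a,b\rangle_B=\Re\int_B\bar ab$. We write $\sigma^2=|B|/N$ and $t=\|\phi\|_B^2$.

\begin{lemma}\label{lem:conc}
The event $G=\{\,|\|\xi_0\|_B-\sigma|\le\eta\sigma/10,\ |\langle\phi,\xi_0\rangle_B|\le\eta\sigma\sqrt t/10\}$ satisfies
\[
\PP(G^c)\le C\big(e^{-c\eta^2\sqrt{|B|}}+e^{-c\eta^2\sqrt T}\big).
\]
\end{lemma}

\begin{proof}
We use Talagrand's inequality in the form of \cite[Theorems 1.1 and 1.2]{KR}. Let $S=\sup_g\sum_jg(Y_j)$, over a countable class of real functions with $\E g(Y_1)=0$, $|g|\le b$ and $n\E g(Y_1)^2\le s$. Then, for a universal $c$ and all $x>0$,
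\[
\PP(|S-\E S|\ge x)\le2\exp\Big(-\frac{cx^2}{s+b\E S+bx}\Big).
\]
Take $S=\|\xi_0\|_B/\sigma=\|n\zeta\|_B/\sqrt{T|B|}$. It has this form, where $g$ is the centred version of
\[
y\mapsto\frac{\one_{y\ne0}\Re A(y)}{\sqrt{T|B|}},\qquad A(y)=\int_B\bar a(u)e^{iuy}\d u,
\]
and $a$ runs over a countable dense subset of the unit sphere of $\lk^2(B)$. We have $\|A\|_\infty\le\sqrt{|B|}$ and $\|A\|=\sqrt{2\pi}$. By \eqref{eq:p},
\[
\int|A|^2p[f]\le\|A\|_\infty\|A\|\,\|p[f]\|\le Cq\sqrt{|B|}.
\]
So we may take $b=2T^{-1/2}$ and $s=C|B|^{-1/2}$. By \eqref{eq:mom} and \eqref{eq:p}, $1-2\pi K^2/|B|\le\E S^2\le1$. With $\kappa=|B|^{-1/2}+T^{-1/2}$ we obtain
\begin{equation}\label{eq:tal}
\PP(|S-\E S|\ge x)\le2\exp\Big(-\frac{cx^2}{\kappa(1+x)}\Big).
\end{equation}
The same bound holds for the single centred variable $\langle\phi,\xi_0\rangle_B/(\sigma\sqrt t)$ if $t>0$.

Suppose that $\kappa\le c_0\eta$, with $c_0$ small. Integrating \eqref{eq:tal} gives $\Var S\le C\kappa$, hence $|\E S-1|\le C\kappa\le\eta/20$. Then \eqref{eq:tal} yields $\PP(G^c)\le Ce^{-c\eta^2/\kappa}$. If $\kappa>c_0\eta$ this bound is trivial for $C$ large. It implies the lemma.
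\end{proof}

\begin{lemma}\label{lem:stein}
In a real Hilbert space let $y=\theta+z$, $t=\|\theta\|^2$, $s^2=(1+\eta)\sigma^2$ and $\hat\theta=(1-s^2/\|y\|^2)_+y$. Then $\|\hat\theta-y\|\le\min(s,s^2/\|y\|)$. If moreover $|\|z\|^2-\sigma^2|\le\eta\sigma^2$ and $|\langle\theta,z\rangle|\le\eta\sigma\sqrt t$, then
\[
\|\hat\theta-\theta\|^2\le(1+4\eta)\frac{t\sigma^2}{t+\sigma^2}.
\]
\end{lemma}

\begin{proof}
The first claim is immediate. Put $a=s^2-\|z\|^2\in[0,2\eta\sigma^2]$ and $b=2\langle\theta,z\rangle$, so that $|b|\le\eta(t+\sigma^2)$. If $\|y\|\le s$, the loss is $t$, and $t\le a-b$ gives $t\le4\eta\sigma^2$. This implies the bound. If $\|y\|>s$, then $a-b<t$, and expanding the square gives
\[
\|\hat\theta-\theta\|^2=\frac{t\|z\|^2+a(a-b)}{\|y\|^2}\le\frac{ts^2}{(1-2\eta)(t+\sigma^2)} .
\]
It remains to note that $(1+\eta)/(1-2\eta)\le1+4\eta$ for $\eta\le1/10$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:oracle}}

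Fix a block $B$, with weight $\hat w$. Put
\[
\ell=\|\hat w\hat\phi-\phi\|_B^2,\qquad\bar v=\int_Bv,\qquad r=\frac{t\bar v}{t+\bar v}=\min_{w\in[0,1]}\{(1-w)^2t+w^2\bar v\}.
\]
By \eqref{eq:vN}, $|\sqrt{\bar v}-\sigma|\le\tau\sqrt t$. We claim that
\begin{equation}\label{eq:block}
\E[\ell\one_\Omega]\le(1+C\eta)r+C\eta\sigma^2\one_{|B|<2\pi K^2\Delta^2}+C\eta^{-1}\sigma^2\PP(G^c)^{1/2}.
\end{equation}

\emph{First case: $t\le\sigma^2/\eta^2$.} On $\Omega\cap G$, \eqref{eq:lin} gives $\|\hat\phi-\phi-\xi_0\|_B\le\eta\sigma/10$. So Lemma \ref{lem:stein} applies with $\theta=\phi$ and $z=\hat\phi-\phi$. Since $|\sqrt{\bar v}-\sigma|\le\eta\sigma$, it gives $\ell\le(1+C\eta)r$. On $\Omega\setminus G$, the first part of Lemma \ref{lem:stein} and \eqref{eq:lin} give $\ell\le C(\|\xi_0\|_B^2+\sigma^2)$. As $\E\|\xi_0\|_B^4\le C\sigma^4$, the Cauchy--Schwarz inequality yields \eqref{eq:block}.

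\emph{Second case: $t>\sigma^2/\eta^2$.} Now $\bar v\le4\eta^2t$, so $\bar v\le(1+4\eta^2)r$. On $\Omega\cap G$, \eqref{eq:lin} gives $\|\hat\phi-\phi\|_B\le\sqrt t/2$. Hence $\|\hat\phi\|_B\ge\sqrt t/2$, and $\|\hat w\hat\phi-\hat\phi\|_B\le3\eta\sigma$ by Lemma \ref{lem:stein}. On $G^c$ the last norm is still at most $2\sigma$. Therefore, on $\Omega$,
\[
\ell\le(1+\eta)(1+\tau)^2\|\xi\|_B^2+(1+\eta^{-1})\big(9\eta^2\sigma^2+4\sigma^2\one_{G^c}\big).
\]
We have $\E\|\xi\|_B^2\le\bar v$. If $|B|\ge2\pi K^2\Delta^2$, then $\sigma^2\le e^2\bar v\le Cr$ by \eqref{eq:vN}. This proves \eqref{eq:block}.

We now sum over the blocks. Every $u\in B_j$ satisfies $\eta|u|\le|B_j|$. So the blocks with $|B_j|<2\pi K^2\Delta^2$ have total length at most $C\Delta^2/\eta$, and the second terms in \eqref{eq:block} sum to at most $C\Delta^2/N$. By Lemma \ref{lem:conc}, the third terms sum to at most
\[
\frac C{\eta N}\Big(\int_\R e^{-c\eta^2\sqrt{\eta|u|}}\d u+Te^{-c\eta^2\sqrt T}\Big)\le\frac{C}{\eta^6N}.
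\]
On $\Omega^c$ the total loss on the blocks is at most $CT$, which contributes $C/T\le C/N$. Outside the blocks the loss is the integral of $|\phi|^2$. Plancherel's formula now gives the theorem with the infimum restricted to blockwise constant filters.

Finally let $m\in[0,T]$, and let $m_j$ be the first grid point with $m_j\ge m$. Then $m_j-m\le1+\eta m$. By \eqref{eq:vN}, $v\le2/N+|\phi|^2$, so that
\[
\Risk(\one_{[-m_j,m_j]})\le\Risk(\one_{[-m,m]})+C(1+\eta m)/N .
\]
The second part of \eqref{eq:vN} gives $m/N\le C\Risk(\one_{[-m,m]})+C\Delta^2/N$, which completes the proof.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:rho}}

From now on constants may depend on $\C$. We begin with three facts.

(a) Call a density \emph{interior} if it satisfies both constraints of $\C$ strictly. For $a<1$, the dilation $a^{-1}f(\cdot/a)$ multiplies the second moment by $a^2$, and $\|f\|_\beta^2$ by at most $a^{-2\beta-1}$. Hence there are interior densities with $\|f\|_\beta^2$ arbitrarily close to $L_0$. We fix one interior density $g_0$. Convolution with a density never increases $\|\cdot\|_\beta$.

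(b) For $f\in\C$, $\phi$ is $\sqrt M$-Lipschitz. If $|\phi(u)|=h$, then $|\phi|\ge h/2$ on an interval of length $h/(2\sqrt M)$ starting at $|u|$. So $h^3\le8\sqrt ML(1+|u|)^{-2\beta}$, and $\phi(u)\to0$ as $|u|\to\infty$, uniformly on $\C$.

(c) The family $\C$ is tight. By Fatou's lemma, every sequence in $\C$ has a subsequence whose characteristic functions converge, locally uniformly, to that of an element of $\C$. It follows that
\begin{equation}\label{eq:tail}
\limsup_{a\to\infty}\ \sup_{f\in\C}\int_{|u|>a}(1+|u|)^{2\beta}|\phi(u)|^2\d u\le L-L_0 .
\end{equation}
Indeed, otherwise some limit $f\in\C$ would satisfy $\|f\|_\beta^2<L_0$.

If $\rho=1$, then (b) and (c) give a density with $\phi(u)=-1$ for some $u$, which is impossible. To see that $\rho>0$, convolve $g_0$ with the density proportional to $x^{-4}\sin^4(x/s)$, for small $s$. This gives an interior $f_0$ whose characteristic function is supported in some interval $(-b,b)$. For small $a>0$, the function $f_0(x)(1-a\cos bx)$ belongs to $\C$, and its characteristic function equals $-a/2$ at $b$.

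Next consider the density with $\phi(u)=\cos(au)e^{-s^2u^2/2}$. For a fixed large $s$ it satisfies $\|f\|_\beta^2\le L$ for all $a$, and $\phi(\pi/a)\to-1$ as $a\to\infty$. Hence $\rho\to1$ as $M\to\infty$.

By (b), choose $a_0$ such that
\begin{equation}\label{eq:a0}
|\phi(u)|\le\rho/2\qquad\text{for all }|u|\ge a_0,\ f\in\C .
\end{equation}
Then $\pi NV_n\le a_0e^{2\rho\Delta}+\Delta e^{\rho\Delta}\le Ce^{2\rho\Delta}$. Let $\Delta\ge\Delta_0:=a_0+1+3/\rho$, and take $f\in\C$ with $\rho(f)\ge\rho-1/\Delta$. A minimizer $u_0$ of $\Re\phi$ lies in $[-a_0,a_0]$, and $\Re\phi(u)\le-\rho+1/\Delta+M(u-u_0)^2/2$. Integrating $v_f$ over $|u-u_0|\le\Delta^{-1/2}$ gives the lower bound on $V_n$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:minimax}}

Under the assumption of (i) there is $\eps>0$ such that, for large $n$,
\begin{equation}\label{eq:margin}
e^{(1+\rho)\Delta}\le T^{1/2-\eps},\qquad\text{hence}\qquad\Delta\le\log T\quad\text{and}\quad N\ge T^{2\eps}.
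\end{equation}
For $Q>0$ define $m=m(Q)$ and $A_n(Q)$ by
\begin{equation}\label{eq:m}
\frac{m^{2\beta+1}}{\pi N}\cdot\frac{\beta}{(\beta+1)(2\beta+1)}=Q,\qquad A_n(Q)=\frac m{\pi N}\cdot\frac\beta{\beta+1}.
\end{equation}
Then $A_n=A_n(Q_0)$ for $Q_0=(L-L_0)/(2\pi)$. By \eqref{eq:margin}, $T^c\le m\le T/2$ for large $n$.

\subsubsection{Upper bound}

Theorem \ref{thm:oracle} applies uniformly on $\C$, with $\eta=1/\log T$. Let $m=m(Q_0)$ and $a=\log T$. Take $w=1$ on $B_0$ and on the blocks with $m_{j-1}\le a$, and $w=(1-(m_{j-1}/m)^\beta)_+$ on the other blocks. Then $w=1$ on $[-a,a]$ and $1-w(u)\le|u/m|^\beta$. By \eqref{eq:tail}, uniformly on $\C$,
\[
\frac1{2\pi}\int(1-w)^2|\phi|^2\le(Q_0+o(1))m^{-2\beta}.
\]
For $|u|>2a$ we have $w(u)\le(1-|u/((1+\eta)m)|^\beta)_+$. Therefore
\[
\frac1{2\pi N}\int w^2\le(1+o(1))\frac m{\pi N}\cdot\frac{2\beta^2}{(\beta+1)(2\beta+1)} .
\]
By \eqref{eq:m}, these two bounds add up to $(1+o(1))A_n$.

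Let $E=\{u:\Delta|\phi(u)|>\eta\}$, so that $|E|\le L\Delta^2/\eta^2\le L\log^4T$. Outside $E$ we have $v\le e^{2\eta}/N$. The set $E\cap[-\Delta,\Delta]$ contributes at most $V_n$ to $\Risk(w)$. On the rest of $E$, $v\le Ce^{\rho\Delta}/N$: this follows from \eqref{eq:a0} if $\Delta\ge a_0$, and is obvious otherwise. Altogether,
\[
\sup_{f\in\C}\E\|\hat f_*-f\|^2\le(1+o(1))(A_n+V_n)+\frac{Ce^{\rho\Delta}\log^6T}N .
\]
If $\Delta\le\Delta_0$, the last term is $o(A_n)$ because $m\ge T^c$. If $\Delta\ge\Delta_0$, it is $o(A_n+V_n)$, because Lemma \ref{lem:rho} gives
\[
A_n+V_n\ge\sqrt{A_nV_n}\ge\frac{c\sqrt m\,e^{\rho\Delta}}{N\Delta^{1/4}} .
\]

\subsubsection{Preliminaries for the lower bounds}

We use the density $\omega(x)=\frac2\pi(1+x^2)^{-2}$. It has variance $1$, its Fourier transform is $(1+|u|)e^{-|u|}$, and
\begin{equation}\label{eq:omega}
\omega(x+y)\ge\omega(x)(1+|y|)^{-4},\qquad\int\frac{g^2}\omega\le C\sum_{i=0}^2\|(\F g)^{(i)}\|^2 .
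\end{equation}

\begin{lemma}\label{lem:floor}
If $\Delta\ge1$, $f\in\C$ and $f\ge a\omega$, then $p[f]\ge c\,a\,\Delta^{-4}\omega$.
\end{lemma}

\begin{proof}
Write $p[f]=q\,f*\mu$, where $\mu=q^{-1}e^{-\Delta}\sum_{k\ge1}\frac{\Delta^k}{k!}f^{*(k-1)}$ is a probability measure with $\int|y|\mu(\!\d y)\le C\Delta$. By \eqref{eq:omega} and Jensen's inequality,
\[
p[f](x)\ge qa\,\omega(x)\int(1+|y|)^{-4}\mu(\!\d y)\ge qa\,\omega(x)(1+C\Delta)^{-4}.\qedhere
\]
\end{proof}

We shall consider finite-dimensional families of densities $f_\theta=f_0+\sum_\alpha\theta_\alpha h_\alpha$, where $\int h_\alpha=0$. Write $\phi_\theta=\F f_\theta$ and $p_\theta=p[f_\theta]$. The atom at $0$ does not depend on $\theta$. Hence the Fisher information of one observation about $\theta_\alpha$ is
\begin{equation}\label{eq:fisher}
I_\alpha(\theta)=\int\frac{(\partial_\alpha p_\theta)^2}{p_\theta},\qquad\text{where}\qquad\F(\partial_\alpha p_\theta)=\Delta\,e^{\Delta(\phi_\theta-1)}\F h_\alpha .
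\end{equation}
We recall the van Trees inequality \cite{GL}. Let the $\theta_\alpha$ be independent, with compactly supported $C^1$ densities of Fisher informations $\mathcal J_\alpha$. For a real affine function $g$, any estimator $\hat g$ and any index $\alpha$, the Bayes risk satisfies
\begin{equation}\label{eq:vt}
\E(\hat g-g(\theta))^2\ge\frac{(\partial_\alpha g)^2}{n\sup_\theta I_\alpha(\theta)+\mathcal J_\alpha}.
\end{equation}
Its regularity conditions hold below: $p_\theta(x)$ is positive and smooth in $\theta$, and $\int\partial_\alpha p_\theta=0$.

We prove that $R_n\ge(1-o(1))A_n$, and that $R_n\ge(1-o(1))V_n$ if $\Delta\to\infty$. Since $V_n=o(A_n)$ for bounded $\Delta$, the lower bound in (i) then follows by passing to subsequences.

\subsubsection{Lower bound by $A_n$}

Fix $Q<Q_0$ and let $m=m(Q)$. By fact (a) there is a density $f_0$ with $\int x^2f_0\le M$ and $\|f_0\|_\beta^2+2\pi Q<L$, which is the convolution of a density with $s^{-1}\omega(\cdot/s)$ for some $s>0$. Then $f_0$ is bounded and $f_0\ge c\omega$. Moreover $\F f_0$ and its first two derivatives decay exponentially. Fix also a small $\epsilon>0$ and a large integer $J$. In this subsection constants may depend on all these choices.

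\emph{Step 1: a reference density.} Let $\gamma=(\log T)^{-2}$ and $\bar p=q^{-1}p[(1-\gamma)f_0]$. This bounded function is the convolution of $s^{-1}\omega(\cdot/s)$ with a positive measure. So, by \eqref{eq:omega},
\begin{equation}\label{eq:loglip}
\bar p(x+y)\ge\bar p(x)(1+|y|/s)^{-4}.
\end{equation}
By \eqref{eq:elem} and \eqref{eq:p}, $0\le1-\int\bar p\le\gamma(1+\Delta)\to0$ and $\int|x|\bar p\le C\log T$.

Put $b=m/J$, $\ell=b/(2\pi(1+\epsilon))$ and $x_k=k/\ell$, for the integers $k$ such that $|x_k|\le\log^2T$. Since $\ell\to\infty$, the above bounds and \eqref{eq:loglip} give
\begin{equation}\label{eq:riemann}
\sum_k\bar p(x_k)=(1+o(1))\,\ell .
\end{equation}

\emph{Step 2: the prior.} Let $\psi$ be a Meyer scaling function: a real Schwartz function whose integer translates are orthonormal, with $\F\psi$ supported in $[-\pi(1+\epsilon),\pi(1+\epsilon)]$. For $\alpha=(j,k,i)$, with $1\le j\le J-2$ and $i\in\{0,1\}$, define
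\[
h_\alpha(x)=\sqrt{2\ell}\,\psi(\ell x-k)\cos\big((j+\tfrac12)bx-i\tfrac\pi2\big).
\]
The transform $\F h_\alpha$ is supported in $\{jb\le|u|\le(j+1)b\}$. In particular $\int h_\alpha=\int x^2h_\alpha=0$. The $h_\alpha$ are orthonormal, because a product $\psi(\ell x-k)\psi(\ell x-k')$ has its spectrum in $[-b,b]$ and is thus orthogonal to the oscillations of frequency $(2j+1)b$.

Let $t_j=(j+1)/J$, $a_j=t_j^{-\beta}-1$ and $\lambda_\alpha^2=a_j\bar p(x_k)/N$. Take $\theta_\alpha=\lambda_\alpha\vartheta_\alpha$. Here the $\vartheta_\alpha$ are i.i.d., with an even, smooth, compactly supported density of variance $1$ and Fisher information at most $1+\epsilon$; a smoothly truncated and rescaled Gaussian will do. Put $h_\theta=\sum_\alpha\theta_\alpha h_\alpha$ and $f_\theta=f_0+h_\theta$. On the support of the prior, the decay of $\psi$ gives
\[
|h_\theta(x)|\le C\sqrt{\ell/N}\sum_k|\psi(\ell x-k)|\le C\sqrt{m/N}\,(\log T)^8\,\omega(x)\le\gamma f_0(x)
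\]
for large $n$, since $m/N\le CT^{-c}$. So $f_\theta$ is a density, $\int x^2f_\theta\le M$ and $p_\theta\ge q\bar p$.

\emph{Step 3: the Sobolev constraint.} By orthonormality and the location of the spectra,
\[
\|h_\theta\|_\beta^2\le S:=2\pi\sum_\alpha(1+t_jm)^{2\beta}\theta_\alpha^2 .
\]
By \eqref{eq:riemann}, $S\le C$ on the support of the prior, and
\[
\E S\le(1+o(1))\,2\pi\,\frac{m^{2\beta+1}}{\pi N}\cdot\frac1J\sum_j(t_j^\beta-t_j^{2\beta}).
\]
The Riemann sum tends to $\beta/((\beta+1)(2\beta+1))$ as $J\to\infty$. So, by \eqref{eq:m}, $\limsup\E S<L-\|f_0\|_\beta^2$ if $J$ is large. The terms of $S$ are independent and bounded by $Cm^{2\beta}/N\le C/m$, hence $\Var S\to0$. The $\|\cdot\|_\beta$-scalar product of $f_0$ and $h_\theta$ tends to $0$ uniformly, because $\F h_\theta$ vanishes on $(-b,b)$ and $b\to\infty$. Thus $\PP(f_\theta\notin\C)\to0$.

\emph{Step 4: the Fisher information.} By \eqref{eq:fisher}, $\partial_\alpha p_\theta=\Delta e^{-\Delta}(h_\alpha+r_\alpha)$, with $\F r_\alpha=(e^{\Delta\phi_\theta}-1)\F h_\alpha$. For $|u|\ge b$ and derivatives of order $l\le2$,
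\[
\Delta|\phi_\theta^{(l)}(u)|\le C\Delta(e^{-cm}+\gamma)\to0,
\]
where we used $|h_\theta|\le\gamma f_0$. So $e^{\Delta\phi_\theta}-1$ and its first two derivatives tend to $0$ uniformly on the support of $\F h_\alpha$. The function $e^{-iux_k}\F h_\alpha(u)$ and its first two derivatives are bounded in $\lk^2$. Leibniz's rule and \eqref{eq:omega} then give the first of the following limits, and the second holds because $\ell\to\infty$:
\[
\int r_\alpha(x)^2\Big(1+\frac{|x-x_k|}s\Big)^4\d x\to0,\qquad
\int h_\alpha(x)^2\Big(1+\frac{|x-x_k|}s\Big)^4\d x\to1 .
\]
Both are uniform in $\alpha$ and $\theta$. With $p_\theta\ge q\bar p$ and \eqref{eq:loglip}, we obtain
\[
nI_\alpha(\theta)\le(1+o(1))\frac{n\Delta^2e^{-2\Delta}}{q\,\bar p(x_k)}=(1+o(1))\frac N{\bar p(x_k)} .
\]

\emph{Step 5: conclusion.} Given an estimator $\hat f$, let $\hat\theta_\alpha$ be the projection of $\int(\hat f-f_0)h_\alpha$ on the smallest interval that contains the support of $\theta_\alpha$. Then $D=\sum_\alpha(\hat\theta_\alpha-\theta_\alpha)^2$ satisfies $D\le\|\hat f-f_\theta\|^2$ and $D\le Cm/N$. By Step 3,
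\[
\sup_{f\in\C}\E\|\hat f-f\|^2\ge\E D-o(m/N).
\]
By \eqref{eq:vt}, Step 4 and \eqref{eq:riemann},
\[
\E D\ge\frac{1-o(1)}{1+\epsilon}\sum_\alpha\frac{\bar p(x_k)}N\cdot\frac{a_j}{1+a_j}
=\frac{1-o(1)}{(1+\epsilon)^2}\cdot\frac m{\pi N}\cdot\frac1J\sum_j(1-t_j^\beta).
\]
The last Riemann sum tends to $\beta/(\beta+1)$. Letting $J\to\infty$, $\epsilon\to0$ and $Q\to Q_0$ gives $\liminf R_n/A_n\ge1$.

\subsubsection{Lower bound by $V_n$}

Assume that $\Delta\to\infty$, so that $q\to1$. We write $\Pi$ for any quantity bounded by $C\Delta^C$. With $\eps$ as in \eqref{eq:margin}, put $\gamma=n^{-\eps/3}$. Since $\Delta\le\log n$, we have $\Pi\gamma\to0$. The idea is to perturb the law of the observations in the least favourable directions, and to pull these perturbations back to the jump density.

\emph{Step 1: a smooth, almost extremal density.} Take $f^*\in\C$ with $\frac1{2\pi}\int_{-\Delta}^\Delta v_{f^*}\ge(1-o(1))V_n$. By convexity, $f_2=(1-\Delta^{-2})f^*+\Delta^{-2}g_0$ satisfies both constraints with a margin $c\Delta^{-2}$. Let $f_3$ be the density proportional to $f_2(x)e^{-x^2/(2\Delta^8)}$. With $G$ a standard normal variable,
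\[
\F f_3(u)=(1+O(\Delta^{-8}))\,\E\big[\F f_2(u+\Delta^{-4}G)\big].
\]
Minkowski's inequality gives $\|f_3\|_\beta\le(1+C\Delta^{-4})\|f_2\|_\beta$. Let $f_1$ be the convolution of $f_3$ with the centred normal density of variance $\Delta^{-8}$, and let $\phi_1=\F f_1$. Then $f_1>0$, $f_1$ still satisfies both constraints with a margin $c\Delta^{-2}$, and
\begin{equation}\label{eq:smooth}
\sup_{|u|\le\Delta}|\phi_1-\F f^*|\le C\Delta^{-2},\qquad\sup_u(1+|u|)^k|\phi_1^{(l)}(u)|\le\Pi\quad\text{for all fixed }k,l .
\end{equation}
The second bound holds because $\phi_1(u)=\F f_3(u)e^{-u^2/(2\Delta^8)}$ and $|(\F f_3)^{(l)}|\le C\Delta^{4l}$.

Put
\[
\tilde p=p[(1-\gamma)f_1],\qquad\Phi=e^{\Delta((1-\gamma)\phi_1-1)},\qquad\Psi=\F\tilde p=\Phi-e^{-\Delta}.
\]
Since $f_1\in\C$, \eqref{eq:margin} gives $n^{-1/2+\eps}\le|\Phi|\le1$. By \eqref{eq:smooth}, each Schwartz seminorm of $\Psi$ is at most $\Pi$, and each derivative of $1/\Phi$ is bounded by $\Pi n^{1/2-\eps}$.

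Let $U=\{|u|\le\Delta:\Re\phi_1(u)\le0\}$. On $[-\Delta,\Delta]\setminus U$ we have $v_{f^*}\le C/N$, and $\Delta/N=o(V_n)$ by Lemma \ref{lem:rho}. With the first part of \eqref{eq:smooth}, this gives
\begin{equation}\label{eq:U}
\frac1{2\pi n\Delta^2}\int_U\frac{\d u}{|\Phi(u)|^2}\ge(1-o(1))V_n .
\end{equation}

\emph{Step 2: the prior.} Choose at most $C\Delta^3$ points $u_k\in U$ such that each point of $U$ is within $\Delta^{-2}$ of one of them. For $\alpha=(k,i)$, $i\in\{0,1\}$, define
\[
D_{k,0}(x)=\tilde p(x)\big(\cos(u_kx)-c_{k,0}\big),\qquad D_{k,1}(x)=\tilde p(x)\big(\sin(u_kx)-c_{k,1}\big),
\]
where the constants $c_\alpha\in[-1,1]$ are such that $\int D_\alpha=0$. Let $\sigma_\alpha^2=\int D_\alpha^2/\tilde p\le1$. Then
\begin{equation}\label{eq:sig}
\Re\F D_{k,0}(u_k)=\sigma_{k,0}^2,\qquad\Im\F D_{k,1}(u_k)=\sigma_{k,1}^2,\qquad\sigma_{k,0}^2+\sigma_{k,1}^2=\Psi(0)-\frac{|\Psi(u_k)|^2}{\Psi(0)} .
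\end{equation}
The last quantity tends to $1$ uniformly in $k$, since $\Psi(0)\to1$ and $|\Psi|\le2e^{-\Delta}$ on $U$.

Define real Schwartz functions $h_\alpha$, with zero integral, by
\[
\F h_\alpha=\frac{\F D_\alpha}{\Delta\Phi}.
\]
Each Schwartz seminorm of $\F D_\alpha$ is at most $\Pi$, because $|u_k|\le\Delta$. Hence $|h_\alpha|\le\Pi n^{1/2-\eps}\omega$ and $\|h_\alpha\|_\beta\le\Pi n^{1/2-\eps}$. Take $\theta_\alpha=\vartheta_\alpha/(\gamma\sqrt n)$, where the $\vartheta_\alpha$ are i.i.d.\ with a fixed smooth compactly supported density of finite Fisher information. Then $\mathcal J_\alpha\le Cn\gamma^2$. Put
\[
h_\theta=\sum_\alpha\theta_\alpha h_\alpha,\qquad f_\theta=(1-\gamma)f_1+\gamma\omega+h_\theta .
\]
On the support of the prior, for large $n$, we have $|h_\theta|\le\Pi\gamma^2\omega\le\gamma\omega/2$ and $\|h_\theta\|_\beta\le\Pi\gamma^2$. As $\gamma=o(\Delta^{-2})$, it follows that $f_\theta\in\C$. Moreover $p_\theta\ge\tilde p$, and $p_\theta\ge c\gamma\Delta^{-4}\omega$ by Lemma \ref{lem:floor}.

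\emph{Step 3: the Fisher information.} Let $\chi=\F(\gamma\omega+h_\theta)$. This function and its first two derivatives are bounded by $C\gamma$. By \eqref{eq:fisher}, $\F(\partial_\alpha p_\theta)=e^{\Delta\chi}\F D_\alpha$. So $\partial_\alpha p_\theta=D_\alpha+r_\alpha$, where $\int r_\alpha^2/\omega\le\Pi\gamma^2$ by \eqref{eq:omega}. Using the first lower bound on $p_\theta$ for $D_\alpha$, and the second for $r_\alpha$, we get, uniformly in $\alpha$ and $\theta$,
\[
\sqrt{I_\alpha(\theta)}\le\sigma_\alpha+\sqrt{\Pi\gamma}=\sigma_\alpha+o(1).
\]

\emph{Step 4: conclusion.} Let $u\in U$, and choose $k$ with $|u-u_k|\le\Delta^{-2}$. By \eqref{eq:p},
\[
|\F D_{k,i}(u)-\F D_{k,i}(u_k)|\le2\Delta^{-2}\int|x|\tilde p\le C/\Delta .
\]
Consider the affine functions $g^{0}(\theta)=\Re(\Delta\Phi(u)\phi_\theta(u))$ and $g^{1}(\theta)=\Im(\Delta\Phi(u)\phi_\theta(u))$. By \eqref{eq:sig}, $\partial_{k,i}g^{i}=\sigma_{k,i}^2+o(1)$. So \eqref{eq:vt} bounds the Bayes risk for $g^i$ from below by
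\[
\frac{(\sigma_{k,i}^2-o(1))_+^2}{n\big((\sigma_{k,i}+o(1))^2+C\gamma^2\big)}\ge\frac{\sigma_{k,i}^2-o(1)}n .
\]
We add the two bounds and use \eqref{eq:sig}. For any estimator $\hat f$, uniformly in $u\in U$,
\[
\E|\F\hat f(u)-\phi_\theta(u)|^2\ge\frac{1-o(1)}{n\Delta^2|\Phi(u)|^2}.
\]
Integrating over $U$ and using \eqref{eq:U} gives $R_n\ge(1-o(1))V_n$. This completes the proof of (i).

\subsubsection{Proof of (ii)}

Here $\Delta\to\infty$ and $T\sim n$. Choose $\delta>\delta_2$ with $\Delta\ge\delta\log n$ for large $n$, and then $\epsilon\in(0,\rho)$ with $2(1+\rho-2\epsilon)\delta>1$. Take $f\in\C$ with $\rho(f)>\rho-\epsilon$. Mix it with a small multiple of $g_0$, and then with a smaller multiple of $\omega$. This gives an interior density $f_0\ge c\omega$ such that $\Re\F f_0\le-\rho+\epsilon$ on a compact interval $I\subset(0,\infty)$ of positive length.

Let $h\neq0$ be a real Schwartz function with $\F h$ supported in $I\cup(-I)$. After multiplying it by a small constant, we have $f_1=f_0+h\in\C$ and $|\F h|\le\epsilon$. Neither $f_0$ nor $f_1$ depends on $n$. The function
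\[
\F(p[f_1]-p[f_0])=e^{\Delta(\F f_1-1)}-e^{\Delta(\F f_0-1)}
\]
vanishes outside $I\cup(-I)$. Together with its first two derivatives, it is bounded by $C\Delta^2e^{-(1+\rho-2\epsilon)\Delta}$. By Lemma \ref{lem:floor} and \eqref{eq:omega}, the $\chi^2$-divergence between the two laws of $Y_1$ is
\[
\int\frac{(p[f_1]-p[f_0])^2}{p[f_0]}\le C\Delta^8e^{-2(1+\rho-2\epsilon)\Delta}=o(1/n).
\]
So the total variation distance between the laws of the two samples tends to $0$. Le Cam's two-point bound gives $\liminf R_n\ge\|h\|^2/8$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:bounded}}

Assume that $\log\Delta=o(\log n)$, and let $\mu_k(f)=\int x^kf$. The $k$-th cumulant of $Y_1$ is $\Delta\mu_k(f)$. Let $\Delta\hat\mu_k$ be the $k$-th cumulant of the empirical distribution of the $Y_j$. Each moment of $(Y_1-\E Y_1)/\sqrt\Delta$ is bounded uniformly in $f\in\C_H$ and $\Delta\ge1$, and cumulants are polynomials in the moments. Hence, for each fixed $k$ and uniformly on $\C_H$,
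\[
\hat\mu_k-\mu_k(f)=O_{\PP}(\Delta^{k/2-1}n^{-1/2})=o_{\PP}(1).
\]
The set $\C_H$ is compact in $\lk^2$ by Rellich's theorem. The map $f\mapsto(\mu_k(f))_{k\ge1}$ is continuous and injective on it, so its inverse is uniformly continuous. Let $\hat f$ minimize $\sum_k2^{-k}\min(1,|\hat\mu_k-\mu_k(g)|)$, up to $1/n$, over $g$ in a countable dense subset of $\C_H$. Then $\|\hat f-f\|\to0$ in probability, uniformly on $\C_H$. The loss is bounded, so the risk tends to $0$.

Conversely, suppose that $\Delta\ge n^\delta$ along a subsequence, for some $\delta>0$. By mixing, choose $f_0\in\C_H$ with $\|f_0\|_\beta^2<L$ that is bounded below on some interval. Let $h$ be a small multiple of the $k$-th derivative of a smooth bump supported in this interval, so that $f_1=f_0+h\in\C_H$. Then $|\F h(u)|\le C|u|^k$. Both densities satisfy $\Re\F f_i(u)\le1-c\min(u^2,1)$. So $g=p[f_1]-p[f_0]$ satisfies
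\[
|\F g(u)|\le\Delta|\F h(u)|e^{-c\Delta\min(u^2,1)},\qquad\text{whence}\qquad\|g\|\le C\Delta^{1-k/2}.
\]
Splitting the integral at $|x|=n^2\Delta$ and using \eqref{eq:p}, we get
\[
n\int|g|\le n^2\sqrt{2\Delta}\,\|g\|+2H/n .
\]
This tends to $0$ along the subsequence if $k>3+4/\delta$. By Le Cam's two-point bound, the minimax risk does not tend to $0$.\hfill$\Box$

\end{document}
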